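\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tth}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{remn}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\e}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Multiplication in cohomology]{Multiplication in the cohomology of nilpotent\\
subalgebras of Witt and $\widetilde{sl}_2$ Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the multiplication in the cohomology with trivial coefficients of the
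Lie algebras $L_k$, $k\ge1$, of vector fields on the line, and of their analogues
$\LL_k$ in the loop algebra of $sl_2$. In both cases the cohomology is the algebra of
initial forms of an explicit free graded commutative algebra, and this gives a formula
for all structure constants. We also prove that $H^*(L_k)$ is the algebra of
$L_k$-invariants of a quadratic algebra. The cup-length of $H^*(L_k)$ is
$\lfloor k/2\rfloor+1$, and the largest $q$ with $H^q(L_k)\cdot H^q(L_k)\neq0$ is
$(2/3+o(1))k$. For $k$ prime to $3$ we find all pairs $p,q$ with
$H^p(\LL_k)\cdot H^q(\LL_k)\neq0$.
\end{abstract}

\maketitle

This article concerns two families of Lie algebras over $\Q$. For $k\ge1$ the algebras
$L_k$ and $\LL_k$ have the basis $e_k,e_{k+1},\dots$ and the respective brackets
\[
[e_a,e_b]=(b-a)e_{a+b},\qquad [e_a,e_b]=\e_{b-a}e_{a+b},
\]
where $\e_z\in\{-1,0,1\}$ is congruent to $z$ modulo $3$. The first is a subalgebra of
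the Witt algebra, and the second of $\widetilde{sl}_2=sl_2\otimes\Q[x,x^{-1}]$.
As in \cite{W}, the symbol $L(k)$ stands for either of them.

The additive structure of $H^*\big(L(k)\big)$ is known. In particular
\begin{equation}\label{poincare}
\sum_{q\ge0}\dim H^q\big(L(k)\big)\,t^q=\frac{1+t}{(1-t)^k}=\frac{(1+t)^{k+1}}{(1-t^2)^k}.
\end{equation}
For $L_k$ this is a theorem of L.~V.~Goncharova \cite{G}. By means of his theorem on
filtering bases, F.~V.~Weinstein \cite{W} obtained for both families a basis of the
cohomology and explicit cycles representing the homology. For the loop algebra see
also \cite{LF}.

Much less is known about the product. It is trivial for $k=1$, and the work on $L_1$
has turned to Massey products \cite{FFR,Mi} and to characteristic $2$ \cite{W2}.
For general $k$, Weinstein found the leading terms of certain nonzero products and left
the computation of the algebra open \cite[Section 2]{W}.

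Our purpose is to strengthen the description of $H^*\big(L(k)\big)$ as a vector space
to a description of it as an algebra, for all $k$ and in all dimensions. We express
the structure constants through explicit integrals of polynomials. For $L_k$ we also
establish an isomorphism of algebras
\begin{equation}\label{invariants}
H^*(L_k)\cong\Big(C^*(L_k)\big/\big(\delta C^1(L_k)\big)\Big)^{L_k}.
\end{equation}
On the right are the invariants in the quotient of the cochain algebra by the ideal
generated by the two-dimensional coboundaries.

We rely on two earlier ideas. The first is that of \emph{stable cycles}. They were
introduced in \cite{G} and described by symmetric polynomials by I.~M.~Gelfand,
B.~L.~Feigin and D.~B.~Fuchs \cite{GFF}. The description was extended to $\LL_k$ in
\cite{W}, from which we also take the uniform treatment of the two families by a cube
root of unity.

The second idea, due to V.~S.~Retakh and B.~L.~Feigin \cite{RF} (see also \cite{F}), is
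to compare $L_k$ with the algebra of vector fields vanishing at $k+1$ distinct points,
whose cohomology algebra is free. In view of \eqref{poincare}, this exhibits $H^*(L_k)$
abstractly as an associated graded algebra of a free algebra. We make the filtration
explicit by restricting cocycles to the stable cycles, and we carry the construction
over to $\LL_k$. The proof of \eqref{invariants} is of a different kind. It gives a
triangular rule with controlled denominators for reducing a stable cycle to the basic
ones. This control allows us to detect nonzero products modulo a prime.

The plan is as follows. Section \ref{s1} contains the definitions and the main theorem
(Theorem \ref{main}). In Section \ref{s2} we compute examples, the subalgebra generated
by $H^1(L_k)$ and the cup-length of $H^*(L_k)$, and we decide when
$H^p(\LL_k)\cdot H^q(\LL_k)\ne0$ for $3\nmid k$. The main theorem is proved in Sections
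\ref{s3} and \ref{s4}. In Section \ref{s5} we show that the bound which the grading
imposes on the powers of $H^q(L_k)$ is asymptotically exact. We have not obtained a
criterion for $H^p(L_k)\cdot H^q(L_k)\ne0$ that covers all $p,q$. The expected one is
stated at the end.

%======================================================================
\section{Theorem on multiplication}\label{s1}

Put $h=1$ if $L(k)=L_k$, and $h=e^{2\pi i/3}$ if $L(k)=\LL_k$. We identify $L(k)$ with
$\Q[t]$ by $e_{k+a}\mapsto t^a$. Then $q$-dimensional chains become antisymmetric
polynomials in $t_1,\dots,t_q$ by $f_1\wedge\dots\wedge f_q\mapsto\det\big(f_j(t_i)\big)$.
For such a polynomial $F$ with $q\ge2$ let
\[
F^\flat(u;t_3,\dots,t_q)=
\begin{cases}
(\partial_2F)(u,u,t_3,\dots,t_q)&\text{if $h=1$},\\[2pt]
\dfrac{F(h^2u,hu,t_3,\dots,t_q)}{(h-h^2)u}&\text{if $h\ne1$}.
\end{cases}
\]
Then $[f,g]=t^{k+1}(f\wedge g)^\flat$. By the Laplace expansion the boundary operator is
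\begin{equation}\label{boundary}
dF=\sum_{j=1}^{q-1}(-1)^{j-1}\,t_j^{k+1}F^\flat(t_j;\widehat t_j),
\end{equation}
where $\widehat t_j$ always denotes the list of variables with $t_j$ omitted.

Let $\Sym_q$ be the space of symmetric polynomials in $q$ variables, and put
\[
K(s,t)=(t-s)(t-hs)(t-h^2s),\qquad U_q=\prod_{1\le i<j\le q}K(t_i,t_j).
\]
Thus $K=(t-s)^3$ for $L_k$, and $K=t^3-s^3$ for $\LL_k$. By antisymmetry, $F^\flat=0$
iff $K(t_1,t_2)$ divides $F$, that is, iff $F\in U_q\Sym_q$. The elements of $U_q\Sym_q$
are the \emph{stable cycles}.

\begin{defn}
A \emph{$q$-dimensional partition} is a sequence of integers
$\lambda=(\lambda_1\ge\dots\ge\lambda_q\ge0)$. We write $|\lambda|=\sum\lambda_i$,
denote the monomial symmetric polynomial by $m_\lambda\in\Sym_q$, and order partitions
by dominance. The partition $\lambda$ is \emph{main} if
\[
\lambda_1\le k\qquad\text{and}\qquad\lambda_1-\lambda_q<k.
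\]
\end{defn}

Equivalently, $\big(k+\lambda_q,\,k+3+\lambda_{q-1},\dots,k+3(q-1)+\lambda_1\big)$ is a
main $k$-partition in the sense of \cite{G,W}. The following is the only result on the
homology of $L(k)$ that we use without proof.

\begin{tth}[{\cite[Theorem 8.1]{W}}]\label{known}
The classes of the cycles $U_qm_\lambda$, where $\lambda$ runs over the main
$q$-dimensional partitions, form a basis of $H_q\big(L(k)\big)$. Their number is given
by \eqref{poincare}.
\end{tth}

In \cite{W} the theorem is stated with Schur polynomials in place of $m_\lambda$. The
two forms are equivalent, since a partition dominated by a main one is main. We denote
the dual basis of $H^q\big(L(k)\big)$ by $\{\CC_\lambda\}$.

\begin{defn}
Let $\widehat A^q$ be the space of all linear functions on $\Sym_q$. Define a product
on $\widehat A=\bigoplus_q\widehat A^q$ by
\begin{equation}\label{product}
(\alpha\beta)(f)=(\alpha\otimes\beta)\Big(f(s_1,\dots,s_p,t_1,\dots,t_q)
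\prod_{i,j}K(s_i,t_j)\Big),\qquad\alpha\in\widehat A^p,\ \beta\in\widehat A^q.
\end{equation}
A function has \emph{degree} $n$ if it vanishes on homogeneous polynomials of all other
degrees. Such functions span a subalgebra $A\subset\widehat A$. The \emph{initial form}
$\ini(\alpha)$ of $0\ne\alpha\in\widehat A^q$ is its nonzero component of least degree.
\end{defn}

The exterior product of cochains $c,c'$ takes the value $(c\otimes c')\big(F(s,t)\big)$
on a chain $F$. Hence the \emph{restriction} $c\mapsto\big(f\mapsto c(U_qf)\big)$ is a
homomorphism of the algebra of all cochains onto $\widehat A$. It kills the coboundaries,
and by Theorem \ref{known} it is injective on cohomology.
\emph{From now on we regard $H^*\big(L(k)\big)$ as a subalgebra of $A$.}
Our problem is to identify this subalgebra.

Let $C^*$ be the algebra of finite sums of homogeneous cochains. A chain $F$ is
annihilated by the ideal $(\delta C^1)$ iff $F^\flat=0$. So $A=C^*/(\delta C^1)$.
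The algebra $L_k$ acts on its stable cycles by $e_n(U_qf)=U_q\,D_nf$, where
\begin{equation}\label{action}
D_nf=\sum_{i}\big(t_i^{n+1}\partial_if+(k-n)t_i^nf\big)
+3\sum_{i<j}\frac{t_i^{n+1}-t_j^{n+1}}{t_i-t_j}\,f,\qquad n\ge k.
\end{equation}

\begin{defn}
Fix rational numbers $0<a_0<a_1<\dots<a_k$, and put
\[
P(z)=\prod_{i=0}^k(z-a_i),\qquad\widetilde P(z)=P(hz)P(h^2z).
\]
For $1\le j\le k$ let $I_j$ be the union of the oriented segments
$[\zeta a_{j-1},\zeta a_j]$, where $\zeta$ runs over the group generated by $h$.
Define $x_0,\dots,x_k\in\widehat A^1$ and $y_1,\dots,y_k\in\widehat A^2$ by
\[
x_i(f)=f(a_i),\qquad y_j(f)=\int_{I_j}f(z,z)\widetilde P(z)\,dz.
\]
An \emph{$xy$-monomial} of dimension $s+2n$ is a product
$\xi=x_{i_1}\cdots x_{i_s}y_{j_1}\cdots y_{j_n}$ with $i_1<\dots<i_s$ and
$j_1\le\dots\le j_n$. Let $\FF^q$ be the span of the $xy$-monomials of dimension $q$.
\end{defn}

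The values of these functions are rational. By \eqref{product},
\begin{multline}\label{period}
\xi(f)=\prod_{\alpha<\beta}K(a_{i_\alpha},a_{i_\beta})
\int_{I_{j_1}\times\dots\times I_{j_n}}f(a_{i_1},\dots,a_{i_s},z_1,z_1,\dots,z_n,z_n)\\
\times\prod_{\alpha,\beta}K(a_{i_\alpha},z_\beta)^2
\prod_{\alpha<\beta}K(z_\alpha,z_\beta)^4\prod_\beta\widetilde P(z_\beta)\,dz_\beta.
\end{multline}
Let $\Pi_q$ be the matrix $\big(\xi(m_\lambda)\big)$, where $\xi$ runs over the
$xy$-monomials and $\lambda$ over the main partitions of dimension $q$.
It is a square matrix by \eqref{poincare}.

\begin{tth}\label{main}
Let $k\ge1$.
\begin{enumerate}
\item[\rm(1)] The algebra $\FF=\bigoplus_q\FF^q$ is the free graded commutative algebra
on $x_0,\dots,x_k$, $y_1,\dots,y_k$. The subspace $H^q\big(L(k)\big)\subset A^q$ is
spanned by the initial forms of the elements of $\FF^q$.
\item[\rm(2)] Each matrix $\Pi_q$ is invertible. If $\pi_{\lambda\xi}$ are the entries
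of the inverse matrices, then $\CC_\lambda=\ini\big(\sum_\xi\pi_{\lambda\xi}\,\xi\big)$.
For main partitions $\lambda,\mu$ of dimensions $p,q$,
\begin{equation}\label{table}
\CC_\lambda\CC_\mu=\sum_\nu\Big(\sum_{\xi,\xi'}\pi_{\lambda\xi}\,\pi_{\mu\xi'}\,
(\xi\xi')(m_\nu)\Big)\,\CC_\nu,
\end{equation}
where $\nu$ runs over the main $(p+q)$-dimensional partitions with
$|\nu|=|\lambda|+|\mu|-3pq$.
\item[\rm(3)] $H^*(L_k)=A^{L_k}$. Equivalently,
$H_q(L_k)=\Sym_q\big/\sum_{n\ge k}D_n\Sym_q$.
\end{enumerate}
\end{tth}

In \eqref{table} the product $\xi\xi'$ is zero or an $xy$-monomial up to sign, so its
values are given by \eqref{period}. Parts (1) and (2) are proved in Section \ref{s3},
and part (3) in Section \ref{s4}.

%======================================================================
\section{Products in the cohomology of Lie algebras $L(k)$}\label{s2}

Before proving Theorem \ref{main} we do some computations in $A$. If $\alpha_i\in A^{q_i}$
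has degree $n_i$, then $\alpha_1\cdots\alpha_r$ has degree
$\sum n_i-3\sum_{i<j}q_iq_j$. The class $\CC_\lambda\in H^q$ has degree
$|\lambda|\le kq$. Therefore
\begin{equation}\label{bound}
H^{q_1}\cdots H^{q_r}\ne0\quad\Longrightarrow\quad3\sum_{i<j}q_iq_j\le k\sum_iq_i.
\end{equation}
For $0\le i\le k$ we write $\psi_i=\CC_{(i)}$. This function takes the coefficient
of $t^i$.

\begin{remn}
Let $L(k)=L_k$, $n\ge k$, and let $f\in\Sym_2$ be homogeneous of degree $2k-n$. By
\eqref{action} the coefficient of $t_1^kt_2^k$ in $D_nf$ is $3f(1,1)$, and
$(D_nf)(1,1)=(4k+3)f(1,1)$. So Theorem \ref{main}(3) gives
\[
\CC_{(k,k)}(g)=\frac{4k+3}{4k}\,[t_1^kt_2^k]\,g-\frac3{4k}\,g(1,1)
\]
for $g$ homogeneous of degree $2k$. For $k=2$ formula \eqref{product} now yields
\[
\psi_1\psi_2=-3\,\CC_{(0,0)},\qquad\psi_2\,\CC_{(2,2)}=\tfrac{27}4\,\CC_{(0,0,0)}.
\]
All other pairs of basic classes of positive dimension have zero product, by degree or
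by anticommutativity. In particular the product in $H^*(L_2)$ is not trivial, contrary
to a remark in Section 2 of the arXiv version of \cite{W}. For $k=3$ we get
$\CC_{(3,3)}^2=64\,\CC_{(0,0,0,0)}$ in the same way.
\end{remn}

\begin{tth}\label{cup}
\leavevmode
\begin{enumerate}
\item[\rm(1)] The products $\psi_{i_1}\cdots\psi_{i_q}$ with $q\ge0$ and
$q-1\le i_1<\dots<i_q\le k$ form a basis of the subalgebra of $H^*(L_k)$ generated by
$H^1(L_k)$. Its dimension is the Fibonacci number $\sum_q\binom{k+2-q}q=F_{k+3}$.
\item[\rm(2)] The largest number of classes of positive dimension in $H^*(L_k)$ with
nonzero product is $\lfloor k/2\rfloor+1$.
\end{enumerate}
\end{tth}

\begin{proof}
\emph{Proof of (1)}: Let $V=\prod_{i<j}(t_j-t_i)$ and $E=t_1\cdots t_q$. For symmetric
Laurent polynomials put $\bar g=g(t_1^{-1},\dots,t_q^{-1})$ and
\[
\langle f,g\rangle=\tfrac1{q!}\CT\big(f\,\bar g\,V^2\bar V^2\big),
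\]
where $\CT$ is the constant term. This form is positive definite. The Jack polynomials
$P_\lambda$ with parameter $1/2$ are orthogonal for it, equal $m_\lambda$ plus lower
terms, and satisfy $EP_\lambda=P_{\lambda+(1,\dots,1)}$ \cite[VI.10]{M}. By the last
relation they extend to an orthogonal basis of the symmetric Laurent polynomials, with
negative parts allowed in $\lambda$.

Let $0\le i_1<\dots<i_q\le k$, and write $\det(t_a^{i_b})=VS$, so that $S$ is a Schur
polynomial. The value of $\psi_{i_1}\cdots\psi_{i_q}$ on $f$ is the coefficient of
$t_1^{i_1}\cdots t_q^{i_q}$ in $V^3f$. (For $f=1$ such coefficients are studied in
\cite{DGIL}.) As $V=\pm E^{q-1}\bar V$, this value equals
\[
\tfrac1{q!}\CT\big(V^3f\,\bar V\bar S\big)=\pm\langle f,E^{1-q}S\rangle.
\]
The polynomials $E^{1-q}S$ form a basis of the space $X$ of symmetric Laurent
polynomials with all exponents in $[1-q,\,k+2-2q]$. Those with $i_1\ge q-1$ form a basis
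of $X^+=X\cap\Sym_q$. Now $X=X^+\oplus X^-$, where $X^-$ is spanned by the
$P_\lambda\in X$ with a negative part. The space $X^-$ is orthogonal to $\Sym_q$, and
no nonzero element of $X^+$ is. This proves (1).

\emph{Proof of (2)}: By (1) there is a nonzero product of $\lfloor k/2\rfloor+1$ classes.
Conversely, take a nonzero product of $r$ basic classes of positive dimensions $q_i$,
and let $n=\sum q_i$. If $a$ factors have dimension one, they are distinct. Hence the
sum of the degrees of all factors is at most $kn-\binom a2$. We have $3pq\ge2(p+q)$ for
positive integers $p,q$, except that for $p=q=1$ the left side is smaller by one. So
\[
kn\ge\binom a2+3\sum_{i<j}q_iq_j\ge2\sum_{i<j}(q_i+q_j)=2(r-1)n.\qedhere
\]
\end{proof}

\begin{tth}\label{loop}
Let $m=\lfloor k/3\rfloor$ and $p,q\ge1$. If $H^p(\LL_k)\cdot H^q(\LL_k)\neq0$, then
$pq\le m(p+q)$. If $3\nmid k$, the converse holds as well.
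\end{tth}

\begin{proof}
The algebra $\LL_k$ has a second grading, in which $e_i$ has \emph{weight} $\e_i$. Put
\[
\chi(a)=\tfrac13\big(a+c(\e_{k+a}-\e_k)\big),
\]
where $c=0,\frac12,-1$ for $k\equiv0,1,2\pmod3$ respectively. Then
$\chi(a+3)=\chi(a)+1$, $\chi(a)\ge0$ for $a\ge0$, and $\chi(a)\le m$ for $0\le a\le k$.
Give the monomial $\prod t_i^{b_i}$ the $\chi$-degree $\sum\chi(b_i)$. The space of
$q$-dimensional boundaries is homogeneous for this degree. Hence $\CC_\lambda$ vanishes
on $m_\nu$ unless $m_\nu$ has the $\chi$-degree of $m_\lambda$, which is at most $mq$.
Every monomial on the right side of \eqref{product} has $\chi$-degree at least $pq$.
The first claim follows.

Let $3\nmid k$, and let all parts of $\lambda$ lie in $\{0,3,\dots,3m\}$. Then $\lambda$
is main. We claim that $\CC_\lambda(f)$ is the coefficient of $m_\lambda$ in $f$.
The cycle $U_qm_\lambda$ has the extreme weight $q\e_k=\pm q$. So $\CC_\lambda(m_\nu)=0$
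unless all parts of $\nu$ are divisible by $3$. If such a partition $\nu$ is not main,
then $\nu_1\ge3(m+1)$. In that case
\[
m_\nu=\sum_{j>m}(t_1^{3j}+\dots+t_q^{3j})f_j
\]
with $f_j$ symmetric polynomials in $t_1^3,\dots,t_q^3$. Indeed,
$m_\nu=\sum_it_i^{3(m+1)}g(t_i;\widehat t_i)$ for a polynomial $g$ in the cubes that is
symmetric in its last $q-1$ arguments, and such a $g$ is a polynomial in $t_i^3$ whose
coefficients are symmetric in all the cubes. Thus
$U_qm_\nu=\e_k\sum_{j>m}e_{3j}(U_qf_j)$. This is a boundary, because a Lie algebra acts
trivially on its homology. The claim is proved.

For two partitions $\lambda,\mu$ of this kind, of dimensions $p$ and $q$, the number
$(\CC_\lambda\CC_\mu)(1)$ is therefore a coefficient of $\prod(t_j^3-s_i^3)$. Up to sign
it counts the $p\times q$ matrices of zeros and ones with $\lambda_i/3$ ones in row $i$
and $\mu_j/3$ zeros in column $j$. So it suffices to find a matrix with at most $m$ ones
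in each row and at most $m$ zeros in each column. If $q\le m$, take the matrix of ones.
Otherwise put $m$ ones in each row, passing cyclically through the columns. Every column
receives at least $\lfloor pm/q\rfloor$ ones, and this is at least $p-m$ when
$pq\le m(p+q)$.
\end{proof}

%======================================================================
\section{A deformation of Lie algebras $L(k)$}\label{s3}

Here we prove parts (1) and (2) of Theorem \ref{main}. Define a bracket on $\Q[t]$ by
\[
[f,g]_P=P\cdot(f\wedge g)^\flat.
\]
For $h=1$ it is the bracket of the vector fields $Pf\,\partial$ and $Pg\,\partial$. For
$h\ne1$, evaluation at the points $z,hz,h^2z$ with $z\neq0$ turns it into a skew bracket
on $\mathbb C^3$ for which the bracket of two coordinate vectors is a multiple of the
third. Every such bracket satisfies the Jacobi identity. So in both cases we get a Lie
algebra $L(P)$.

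Its boundary operator $d_P$ is given by \eqref{boundary} with $P(t_j)$ in place of
$t_j^{k+1}$. In particular \emph{the stable cycles are cycles of $L(P)$}.

\begin{lm}\label{cocycles}
Every element of $\FF$ is the restriction of a cocycle of $L(P)$.
\end{lm}

\begin{proof}
It suffices to consider the generators. Clearly $x_i$ is a cocycle. The two-dimensional
cycles of $L(P)$ are exactly the stable ones. So for a three-dimensional chain $F$,
\[
d_PF=P(s)F^\flat(s;t)-P(t)F^\flat(t;s)=K(s,t)f(s,t),\qquad f\in\Sym_2.
\]
We show that $y_j(f)=0$. Then any linear extension of $y_j$ to all chains is a cocycle.

Let $h=1$. Write $F=(t_2-t_1)(t_3-t_1)(t_3-t_2)\,\varphi$ and $\Phi(z)=\varphi(z,z,z)$.
Then
\[
f=\frac{P(s)\varphi(s,s,t)-P(t)\varphi(t,t,s)}{t-s},\qquad
f(z,z)=-P'\Phi-\tfrac13P\Phi'.
\]
Hence $f(z,z)\widetilde P=-\frac13(P^3\Phi)'$. Its integral between two roots of $P$
is zero.

Let $h\neq1$. Put $c=3(h-h^2)$, $N=P\widetilde P$, and
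\[
\Phi(z)=F(h^2z,hz,z),\qquad\Psi(z)=z\,(\partial_3F)(h^2z,hz,z).
\]
The polynomial $F$ is invariant under cyclic permutations. So $\Phi(hz)=\Phi(z)$ and
$\sum_\zeta\Psi(\zeta z)=z\Phi'$. Differentiating $d_PF$ in $t$ at $s=t=z$ we get
\[
c\,z^4f(z,z)=P\,(2\Psi-z\Phi'+\Phi)-zP'\Phi.
\]
Multiply by $z^{-3}\widetilde P$, replace $z$ by $\zeta z$, and sum over $\zeta$.
This gives
\[
c\sum_\zeta\zeta z\,f(\zeta z,\zeta z)\widetilde P(\zeta z)
=z^{-3}\big(N(3\Phi-z\Phi')-zN'\Phi\big)=-z\,\big(z^{-3}N\Phi\big)'.
\]
Since $N(a_{j-1})=N(a_j)=0$, again $y_j(f)=0$.
\end{proof}

\begin{lm}\label{free}
The $xy$-monomials are linearly independent.
\end{lm}

\begin{proof}
Let $I=I_1\cup\dots\cup I_k$. Polynomials are dense in the continuous complex functions
on $I$. For $h\neq1$ this holds because every such function is
$f_0(z^3)+zf_1(z^3)+z^2f_2(z^3)$ with $f_i$ continuous on a real segment. Hence a complex
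measure on the symmetric power $I^q/S_q$ is determined by its values on $\Sym_q$.

By \eqref{period} each $xy$-monomial $\xi$ is such a measure. It is concentrated on the
multisets that consist of the simple points $a_{i_1},\dots,a_{i_s}$ and of $n$ distinct
double points interior to $I_{j_1},\dots,I_{j_n}$. For different $\xi$ these sets are
disjoint. Finally, the measure is not zero. Its density in \eqref{period} is nonzero
almost everywhere and symmetric in $z_1,\dots,z_n$, so nothing cancels on passing to
multisets.
\end{proof}

\begin{lm}\label{reduce}
Let $f\in\Sym_q$ be homogeneous of degree $n$. Then $U_qf$ is homologous in $L(P)$ to a
sum $\sum b_\lambda U_qm_\lambda$ over main partitions with $|\lambda|\le n$, in which
$b_\lambda=\CC_\lambda(f)$ for $|\lambda|=n$.
\end{lm}

\begin{proof}
The operator $d$ is the part of $d_P$ of highest degree. So the highest homogeneous
component $Z_0$ of a $d_P$-cycle $Z$ is a $d$-cycle. By Theorem \ref{known},
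$Z_0=\sum b_\lambda U_qm_\lambda+dX$, where the $\lambda$ are main, $X$ is homogeneous,
and all terms have the degree of $Z_0$. Then $Z-\sum b_\lambda U_qm_\lambda-d_PX$ is a
$d_P$-cycle of smaller degree. Start from $Z=U_qf$ and repeat this step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1),(2)]
The algebra $\FF$ is free by Lemma \ref{free}. By Lemmas \ref{cocycles} and \ref{reduce},
an element of $\FF^q$ that vanishes on all main $m_\lambda$ is zero. Hence the square
matrix $\Pi_q$ is invertible.

The elements $\widetilde\CC_\lambda=\sum_\xi\pi_{\lambda\xi}\,\xi$ form the basis of
$\FF^q$ dual to the main $m_\lambda$. Let $f$ be homogeneous of degree $n$. By the same
two lemmas, $\widetilde\CC_\lambda(f)=0$ if $n<|\lambda|$, and
$\widetilde\CC_\lambda(f)=\CC_\lambda(f)$ if $n=|\lambda|$. Thus
$\ini(\widetilde\CC_\lambda)=\CC_\lambda$. These initial forms are linearly independent,
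so their span contains the initial form of every element of $\FF^q$. This proves (1).

The product $\CC_\lambda\CC_\mu$ is the component of
$\widetilde\CC_\lambda\widetilde\CC_\mu$ of degree $|\lambda|+|\mu|-3pq$. The coefficient
of $\CC_\nu$ in it is its value on $m_\nu$. This is formula \eqref{table}.
\end{proof}

%======================================================================
\section{Relations between stable cycles}\label{s4}

From now on $L(k)=L_k$. We prove Theorem \ref{main}(3) in a form that keeps track of
denominators. Let $R$ be either $\Q$ or the localization $\Z_{(\ell)}$ at a prime
$\ell\ge5$. In this section polynomials have coefficients in $R$, and
\[
\Rel_q=\sum_{n\ge k}D_n\Sym_q.
\]

\begin{tth}\label{straight}
Let $\lambda$ be a $q$-dimensional partition. If $R=\Z_{(\ell)}$, assume that
\begin{equation}\label{range}
\lambda_1+k+3(q-1)<\ell\le4k+3(q-1).
\end{equation}
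Then $m_\lambda$ is congruent modulo $\Rel_q$ to an $R$-linear combination of polynomials
$m_\mu$ with $\mu$ main.
\end{tth}

This implies Theorem \ref{main}(3). Indeed, let $R=\Q$. The map $\Sym_q\to H_q(L_k)$
kills $\Rel_q$, since $L_k$ acts trivially on its homology. It sends the main $m_\mu$,
which span $\Sym_q/\Rel_q$, to a basis.

For $q=1$ the theorem follows from $D_{k+j}t^a=(a-j)t^{k+a+j}$ on taking $a-j\in\{1,2\}$.
Let $q\ge2$. We first construct a convenient supply of elements of $\Rel_q$.

Let $G$ be the module of polynomials in $t_1,\dots,t_{q-1}$ that are symmetric in
$t_2,\dots,t_{q-1}$. For $g\in G$ let $g_i$ be obtained from $g$ by exchanging $t_1$ and
$t_i$, so that $g_1=g$. Put $\sigma=\sum_{i=2}^{q-1}(t_1-t_i)^{-1}$.

\begin{defn}
Consider a rational function of the form
\[
\Gamma(z;t_1,\dots,t_{q-1})=\sum_{i=1}^{q-1}\frac{g_i}{z-t_i}+b,\qquad
g\in G,\quad b\in\Sym_{q-1}[z],
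\]
and its expansion $\Gamma=g/(z-t_1)+c+O(z-t_1)$ at $z=t_1$. We call $\Gamma$
\emph{admissible} if
\begin{equation}\label{adm}
3c=2\,\partial_1g+3\sigma g.
\end{equation}
We put $\Sigma(\Gamma)=\sum_{j=1}^qt_j^{k+1}\,\Gamma(t_j;\widehat t_j)$.
\end{defn}

\begin{lm}\label{admissible}
If $\Gamma$ is admissible, then $\Sigma(\Gamma)\in\Rel_q$.
\end{lm}

\begin{proof}
Let $\gamma=\sum_ju^jf_j\in\Sym_q[u]$, where the $q$ variables are named
$z,t_1,\dots,t_{q-1}$. Put
\[
\Gamma_\gamma=\Big(\partial_z\gamma-\partial_u\gamma
+3\gamma\sum_{i=1}^{q-1}\frac1{z-t_i}\Big)\Big|_{u=z}.
\]
By \eqref{action}, $\Sigma(\Gamma_\gamma)=\sum_jD_{k+j}f_j\in\Rel_q$. So it is enough to
show that every admissible function equals some $\Gamma_\gamma$.

Each $\Gamma_\gamma$ is admissible. Indeed, evaluating $\gamma$ and its derivatives at
$u=z=t_1$ and using the symmetry in $z,t_1$, we have
\[
g=3\gamma,\qquad\partial_1g=3\,\partial_u\gamma+6\,\partial_z\gamma,\qquad
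c=2\,\partial_u\gamma+4\,\partial_z\gamma+3\sigma\gamma.
\]

The substitutions $u=z$ and $u=z=t_1$ map $\Sym_q[u]$ onto $\Sym_{q-1}[z]$ and onto $G$
respectively. To see this, divide the generating function $(1+xz)\prod(1+xt_i)$ of the
elementary symmetric polynomials by $1+xu$ or by $(1+xu)^2$.

Now let $\Gamma$ be admissible. After subtracting some $\Gamma_\gamma$ we may assume
that $g=0$. Then $\Gamma$ is a polynomial, and it vanishes at $z=t_1$ by \eqref{adm}.
So $\Gamma=b'\prod_i(z-t_i)$ with $b'\in\Sym_{q-1}[z]$. Choose $\gamma'$ with
$\gamma'|_{u=z}=b'$. Then $\Gamma=\Gamma_\gamma$ for
$\gamma=-\frac12\gamma'\,(u-z)\prod_i(u-t_i)$.
\end{proof}

Define an operator $Y$ on $G$ by
\[
Yg=2t_1\partial_1g+3\sum_{i=2}^{q-1}t_1\,\frac{g-g_i}{t_1-t_i}.
\]
It is $2t_1$ times the Dunkl operator \cite{D} with parameter $3/2$. Let $p\ge0$ and
$f,f'\in\Sym_{q-1}$, where $f'=0$ if $p=0$. Consider
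\[
\Gamma=z^p\Big(\sum_i\frac{g_i}{z-t_i}+f\Big)+z^{p-1}f'.
\]
Its residue at $z=t_1$ is $t_1^pg$, and its constant term there is
\[
p\,t_1^{p-1}g+t_1^p\Big(\sum_{i\ge2}\frac{g_i}{t_1-t_i}+f\Big)+t_1^{p-1}f'.
\]
So $\Gamma$ is admissible iff
\begin{equation}\label{dunkl}
(Y-p)\,g=3\,(t_1f+f').
\end{equation}
With $n=k+1+p$, Lemma \ref{admissible} attaches to every solution of \eqref{dunkl} the
relation
\begin{equation}\label{relation}
\sum_j\Big(t_j^nf(\widehat t_j)+t_j^{n-1}f'(\widehat t_j)\Big)
+\sum_{i<j}\frac{t_j^n\,g(t_i;\widehat t_{ij})-t_i^n\,g(t_j;\widehat t_{ij})}{t_j-t_i}
\ \in\ \Rel_q,
\end{equation}
where $\widehat t_{ij}$ omits both $t_i$ and $t_j$. To expand it we use
\begin{equation}\label{quot}
\frac{t_j^nt_i^v-t_i^nt_j^v}{t_j-t_i}=
\begin{cases}
\sum_{v\le a<n}t_i^at_j^{n-1+v-a}&\text{if $v\le n$},\\
-t_i^nt_j^n&\text{if $v=n+1$}.
\end{cases}
\end{equation}

To solve \eqref{dunkl} we use the familiar triangularity of $Y$. The $i$-th summand of
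$Y$, without the factor $3$, acts by
\begin{equation}\label{mono}
t_1^vt_i^w\longmapsto
\begin{cases}
\phantom{-}\sum_{w<a\le v}t_1^at_i^{v+w-a}&\text{if $v\ge w$},\\
-\sum_{v<a\le w}t_1^at_i^{v+w-a}&\text{if $v<w$}.
\end{cases}
\end{equation}
The module $G$ has the basis
$b_{\kappa,v}=t_1^v\,m_{\kappa\setminus v}(t_2,\dots,t_{q-1})$. Here $\kappa$ is a
$(q-1)$-dimensional partition, $v$ runs over its distinct parts (zero included), and
$\kappa\setminus v$ is $\kappa$ with one part $v$ removed. Let $r_v$ be the multiplicity
of $v$ in $\kappa$. By \eqref{mono}, modulo the $b_{\kappa',w}$ with $\kappa'<\kappa$,
\begin{equation}\label{tri}
Yb_{\kappa,v}\equiv\theta_v\,b_{\kappa,v}-3r_v\sum_{w>v}b_{\kappa,w},\qquad
\theta_v=2v+3\sum_{w<v}r_w.
\end{equation}
Note also that $YG\subset t_1G$.

In the next two lemmas $\lambda$ is as in Theorem \ref{straight}, and
$M=\lambda_1+k+3(q-1)$. Condition \eqref{range} is used only through the following
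consequence:
\begin{equation}\label{units}
\text{an integer $a$ is a unit of $R$ if $1\le|a|\le M$ or $4k+3(q-1)<a\le2M$.}
\end{equation}

\begin{lm}\label{large}
Let $n=\lambda_1>k$, and let $r$ be the multiplicity of $n$ in $\lambda$. Then $m_\lambda$
is congruent modulo $\Rel_q$ to a combination of polynomials $m_\mu$ such that
$\mu_1\le n$ and fewer than $r$ parts of $\mu$ equal $n$.
\end{lm}

\begin{proof}
Take $p=n-k-1$ and $f=m_\nu$, where $\nu=\lambda\setminus n$. Consider monomials in which
$t_1$ has exponent $v$, the other exponents are at most $n$, and exactly $s$ of the
latter equal $n$. Define submodules $G_1\subset G_2\subset G_3$ of $G$ by the monomials
allowed in them:
\begin{align*}
G_1&:\quad v<n,\ s\le r-1,\quad\text{or}\quad v=n,\ s\le r-2;\\
G_2&:\quad\text{in addition,}\quad v=n,\ s=r-1;\\
G_3&:\quad\text{in addition,}\quad v=n+1,\ s\le r-2.
\end{align*}
Then $t_1f\in G_3$. By \eqref{mono} the three submodules are $Y$-invariant. The operator
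$Y-p$ acts on $G_3/G_2$ as the unit $2(n+1)+3(q-2)-p=M$. If $G_2/G_1\neq0$, then $r<q$,
and $Y-p$ acts on this quotient as the unit $M+1-3r$. The module $G_1$ is spanned by all
$b_{\kappa,v}$ such that $\kappa_1\le n$ and fewer than $r$ parts of $\kappa$ equal $n$.
For these elements $|\theta_v-p|\le M$.

We claim that \eqref{dunkl} has a solution with $g\in G_3$ and $f'\in G_1$. If $p=0$,
this holds because $\theta_v>0$ for $v>0$, so that $Y$ is invertible on $G_3\cap t_1G$.

If $p>0$, it suffices to show that $G_1=(Y-p)G_1+(G_1\cap\Sym_{q-1})$. By induction on
the dominance order we may fix $\kappa$ and work with the operator \eqref{tri} on the
span of the $b_v=b_{\kappa,v}$. If no $\theta_v$ equals $p$, then $Y-p$ is invertible
there. Otherwise $\theta_{v_0}=p$ for exactly one $v_0$. Put $B_v=\sum_{w\ge v}b_w$, and
let $v^+$ be the least part of $\kappa$ greater than $v$. Modulo the image of $Y-p$ we
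have $b_w\equiv0$ for $w>v_0$, and
\[
B_v\equiv\frac{p-\theta_v-3r_v}{p-\theta_v}\,B_{v^+}\qquad\text{for $v<v_0$}.
\]
These factors are units, since $M>p-\theta_v\ge\theta_{v^+}-\theta_v>3r_v$. So the
cokernel is generated by $\sum_vb_v=m_\kappa$, which is symmetric. The claim is proved.

For the solution just found, $g\equiv\frac3M\,t_1^{n+1}m_{\nu\setminus n}$ modulo $G_2$
if $r\ge2$, and $g\in G_2$ if $r=1$. By \eqref{quot}, the polynomial $f'$ and the
elements of $G_2$ contribute to \eqref{relation} only polynomials $m_\mu$ of the required
kind. The remaining terms give
\[
\Big(r-\frac3M\binom r2\Big)m_\lambda=\frac{r\,\big(2M-3(r-1)\big)}{2M}\;m_\lambda.
\]
Since $2M-3(r-1)\ge2n+2k+3(q-1)>4k+3(q-1)$, the coefficient is a unit by \eqref{units}.
\end{proof}

\begin{lm}\label{border}
Let $\lambda_1=k$ and $\lambda_q=0$. Then $m_\lambda$ is congruent modulo $\Rel_q$ to a
combination of polynomials $m_\mu$ with $\mu<\lambda$.
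\end{lm}

\begin{proof}
Here $M=2k+3(q-1)$. Let $\kappa=\lambda\setminus k$. The operator $Y$ is invertible on
the span of the $b_{\kappa',v}$ with $\kappa'\le\kappa$ and $v>0$, and this span contains
$Yb_{\kappa,0}$. So the equation $Yg=0$ has a solution
\[
g=\sum_vc_v\,b_{\kappa,v}+(\text{terms with $\kappa'<\kappa$}),\qquad c_0=1.
\]
By \eqref{tri}, $\theta_wc_w=3\sum_{v<w}r_vc_v$ for $w>0$.

Apply \eqref{relation} with $p=0$, $n=k+1$ and $f=f'=0$. By \eqref{quot} only polynomials
$m_\mu$ with $\mu\le\lambda$ occur. The coefficient of $m_\lambda$ is
\[
(r_k+1)\Big(\sum_{v<k}r_vc_v+\frac{r_kc_k}2\Big)
=(r_k+1)\,r_0\;\frac{2\theta_k+3r_k}{2\theta_k}
\prod_{0<v<k}\frac{\theta_v+3r_v}{\theta_v},
\]
where the factors with $r_v=0$ are equal to $1$. The positive integers $r_k+1$, $r_0$,
$\theta_v$ and $\theta_v+3r_v$ do not exceed $M$. Moreover $2\theta_k+3r_k=2M-3r_k$, and
this exceeds $4k+3(q-1)$ because $r_k\le q-2$. So the coefficient is a unit by
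\eqref{units}.
\end{proof}

Neither lemma increases the largest part, so condition \eqref{range} is preserved.
Repeated use of Lemma \ref{large} leads to partitions with $\lambda_1\le k$. Repeated use
of Lemma \ref{border} then leads to main partitions. This proves Theorem \ref{straight}
and completes the proof of Theorem \ref{main}.

%======================================================================
\section{Application: nonzero products in the cohomology of $L_k$}\label{s5}

Modulo a prime $\ell$ the algebra $A$ has an additional invariant, a form of the
Gelfand--Fuchs cocycle. Theorem \ref{straight} allows us to use its powers to detect
products in the rational cohomology. We need Dyson's identity (see \cite{Go}):
\begin{equation}\label{dyson}
\CT\prod_{1\le\alpha\ne\beta\le j}\Big(1-\frac{z_\alpha}{z_\beta}\Big)^{a}
=\frac{(aj)!}{(a!)^j}.
\end{equation}

\begin{tth}\label{prime}
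Let $r\ge2$, let $q_1,\dots,q_r$ be positive integers with sum $n$, and let $s$ of them
be odd. Suppose that there is a prime $\ell$ with
\begin{equation}\label{window}
2k+3(n+s-1)\le\ell\le4k+3(\min_iq_i-1).
\end{equation}
Then $H^{q_1}(L_k)\cdots H^{q_r}(L_k)\ne0$.
\end{tth}

\begin{proof}
From \eqref{window} we get $3(n-\min q_i+s)\le2k$. The number in parentheses is at least
$2$ and at least $2s-1$. So $k\ge3$ and $3(s-1)\le k$. Define non-negative integers $j$
and $b$ by
\[
n=s+2j,\qquad\ell=2k+3(n+s-1)+2b.
\]
Then $\ell>5$ and $\ell>6j$. Let $R=\Z_{(\ell)}$.

Put $w=\ell-2k-3$. For $g\in\Sym_2$ let $\eta(g)$ be the coefficient of $z^w$ in $g(z,z)$.
By \eqref{action},
\[
(D_ag)(z,z)=z^a\Big(z\frac d{dz}+2k+a+3\Big)g(z,z).
\]
So $\eta(D_ag)$ is $\ell$ times a coefficient of $g(z,z)$. Thus $\eta$ is invariant
modulo $\ell$, that is, $\eta(\Rel_2)\subset\ell R$. The functions
$\psi_0,\psi_3,\dots,\psi_{3(s-1)}$ are invariant. The action of $L_k$ is by derivations
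and is defined over $\Z$, so all products of these functions are invariant modulo $\ell$.

Let $\omega_i=\eta^{q_i/2}$ for even $q_i$. For odd $q_i$ let
$\omega_i=\psi_{3a}\,\eta^{(q_i-1)/2}$, using each $a=0,\dots,s-1$ once. Then
\[
\omega_1\cdots\omega_r=\pm\,\psi_0\psi_3\cdots\psi_{3(s-1)}\,\eta^j.
\]
We evaluate this product on $f=m_\nu$, where $\nu$ consists of $2j$ parts $b$ and $s$
zeros. The function $\psi_0\psi_3\cdots\psi_{3(s-1)}$ has degree zero and value $1$ on
$1$. So it is evaluation at the origin, and by \eqref{product}
\[
(\omega_1\cdots\omega_r)(f)=\pm\,\eta^j\big((t_1\cdots t_{2j})^{b+3s}\big).
\]
Up to sign this is the coefficient of $(z_1\cdots z_j)^{w-2b-6s}$ in
$\prod_{\alpha<\beta}(z_\beta-z_\alpha)^{12}$. We have $w-2b-6s=6(j-1)$. By \eqref{dyson}
the coefficient equals $(6j)!/720^j$, which is not divisible by $\ell$.

Now split the $n$ variables into groups of sizes $q_1,\dots,q_r$. Let
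$\Delta f\in\Sym_{q_1}\otimes\dots\otimes\Sym_{q_r}$ be the product of $f$ and of the
factors $K(t_\alpha,t_\beta)$ over all pairs $\alpha<\beta$ from different groups. Thus
$(\omega_1\cdots\omega_r)(f)=(\omega_1\otimes\dots\otimes\omega_r)(\Delta f)$. In each
variable of the $i$-th group $\Delta f$ has degree at most $N_i=b+3(n-q_i)$, and
\[
N_i+k+3(q_i-1)=\tfrac12(\ell+6j-3)<\ell\le4k+3(q_i-1).
\]
So Theorem \ref{straight} applies to every tensor factor. Modulo tensors over $R$ that
have a factor in some $\Rel_{q_i}$, we get
\[
\Delta f\equiv\sum c_{\lambda^1,\dots,\lambda^r}\;
m_{\lambda^1}\otimes\dots\otimes m_{\lambda^r},\qquad c_{\lambda^1,\dots,\lambda^r}\in R,
\]
with all $\lambda^i$ main. The function $\omega_1\otimes\dots\otimes\omega_r$ vanishes
modulo $\ell$ on the omitted tensors, but not on $\Delta f$. Hence some coefficient
$c_{\lambda^1,\dots,\lambda^r}$ is nonzero. Since the classes $\CC_\lambda$ vanish on
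$\Rel_q$, this coefficient equals $(\CC_{\lambda^1}\cdots\CC_{\lambda^r})(f)$.
\end{proof}

\begin{cor}
Fix $r\ge2$ and $\epsilon>0$.
\begin{enumerate}
\item[\rm(1)] If $q>\frac{2k}{3(r-1)}$, then every product of $r$ classes from $H^q(L_k)$
is zero. If $k$ is sufficiently large and $1\le q\le(1-\epsilon)\frac{2k}{3(r-1)}$, then
some such product is nonzero.
\item[\rm(2)] If $k$ is sufficiently large, then $H^p(L_k)\cdot H^q(L_k)\ne0$ for all
$p,q\le(1-\epsilon)\frac{2k}3$.
\end{enumerate}
\end{cor}

\begin{proof}
The vanishing follows from \eqref{bound}. In the other statements the interval
\eqref{window} lies in $[0,6k]$ and has length at least $2\epsilon k-3r$, with $r=2$ in
(2). By the prime number theorem it contains a prime when $k$ is large.
\end{proof}

\begin{remn}
It is natural to expect that for two factors the condition \eqref{bound} is also
sufficient, that is,
\[
H^p(L_k)\cdot H^q(L_k)\ne0\quad\Longleftrightarrow\quad3pq\le k(p+q).
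\]
We have not proved this in general. It holds if $3p\le k$, since then
$\CC_{(0,\dots,0)}\,\CC_{(3p,\dots,3p)}$ has value $1$ on $1$; products of this kind were
noticed in \cite{W}. With the examples of Section \ref{s2}, this settles all cases with
$k\le3$. The equivalence also holds in the range of Theorem \ref{prime}. The main
remaining range is $3p>k$, $3q>2k$. The converse statement in Theorem \ref{loop} for
$3\mid k$ is also left open.
\end{remn}

\begin{thebibliography}{99}

\bibitem{DGIL} P.~Di Francesco, M.~Gaudin, C.~Itzykson, F.~Lesage, \emph{Laughlin's wave
functions, Coulomb gases and expansions of the discriminant}, Internat. J. Modern Phys. A
\textbf{9} (1994), 4257--4351.

\bibitem{D} C.~F.~Dunkl, \emph{Differential-difference operators associated to reflection
groups}, Trans. Amer. Math. Soc. \textbf{311} (1989), 167--183.

\bibitem{FFR} B.~L.~Feigin, D.~B.~Fuchs, V.~S.~Retakh, \emph{Massey operations in the
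cohomology of the infinite-dimensional Lie algebra $L_1$}, Lecture Notes in Math.
\textbf{1346}, Springer, 1988, 13--31.

\bibitem{F} D.~B.~Fuchs, \emph{Cohomology of infinite-dimensional Lie algebras},
Consultants Bureau, New York, 1986.

\bibitem{GFF} I.~M.~Gelfand, B.~L.~Feigin, D.~B.~Fuchs, \emph{Cohomology of
infinite-dimensional Lie algebras and Laplace operators}, Funct. Anal. Appl. \textbf{12}
(1978), 243--247.

\bibitem{G} L.~V.~Goncharova, \emph{The cohomologies of Lie algebras of formal vector
fields on the line}, Funct. Anal. Appl. \textbf{7} (1973), 91--97 and 194--203.

\bibitem{Go} I.~J.~Good, \emph{Short proof of a conjecture by Dyson}, J. Math. Phys.
\textbf{11} (1970), 1884.

\bibitem{LF} S.~A.~Loktev, B.~L.~Feigin, \emph{Cohomology of nilpotent subalgebras of the
algebra $\widehat{sl_2}$}, Funct. Anal. Appl. \textbf{30} (1996), 285--287.

\bibitem{M} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed.,
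Oxford University Press, 1995.

\bibitem{Mi} D.~V.~Millionshchikov, \emph{Algebra of formal vector fields on the line and
Buchstaber's conjecture}, Funct. Anal. Appl. \textbf{43} (2009), 264--278.

\bibitem{RF} V.~S.~Retakh, B.~L.~Feigin, \emph{On the cohomology of certain Lie algebras
and superalgebras of vector fields}, Russian Math. Surveys \textbf{37}:2 (1982), 251--252.

\bibitem{W} F.~V.~Weinstein, \emph{Filtering bases and cohomology of nilpotent subalgebras
of Witt and $\widetilde{sl}_2$ Lie algebras}, arXiv:math/0604631. Journal version:
Funct. Anal. Appl. \textbf{44} (2010), 4--21. We use the numbering of the arXiv version.

\bibitem{W2} F.~V.~Weinstein, \emph{Cohomology of Lie algebras of polynomial vector fields
on the line over fields of characteristic $2$}, arXiv:1605.09342.

\end{thebibliography}

\end{document}
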